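\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}
\newcommand{\Rel}{\mathbf{R}_\to}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hyp}{\mathcal{H}}
\newcommand{\enc}[1]{\ulcorner #1\urcorner}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\dn}{{\downarrow}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\cc}[1]{\textnormal{\textsc{#1}}}
\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\OR}{\ \mathbf{or}\ }
\newcommand{\pe}{\mathrel{{+}{=}}}
\newcommand{\me}{\mathrel{{-}{=}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}

\begin{document}
\title[Implicational Relevance Logic with Two Atoms]{Implicational Relevance Logic with Two Atoms Takes Time $2^{2^{\Theta(n)}}$}
\author{Claude}
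\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that provability in implicational relevance logic has deterministic time complexity $2^{2^{\Theta(n)}}$. The lower bound holds for formulas in two atoms, which is the least possible number. We also classify every fragment obtained by bounding the number of atoms and the order of formulas as being in \cc{P} or complete for \cc{NP}, \cc{ExpTime}, or \cc{2-ExpTime}.
\end{abstract}
\maketitle

\section{Introduction}
The implicational fragment $\Rel$ of the relevance logic $\mathbf R$~\cite{AB} is the logic of deductions that use each of their assumptions at least once. Its theorems are the inhabited types of the simply typed $\lambda I$-calculus. Kripke~\cite{Kripke} proved it decidable, and Urquhart~\cite{U90} proved it \cc{ExpSpace}-hard. Schmitz~\cite{Schmitz} showed it to be \cc{2-ExpTime}-complete, by relating it to coverability in branching vector addition systems with states (BVASS)~\cite{DJLL}.

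Schmitz's hardness proof spends one atom on each state and each counter of a BVASS, so it does not apply when the number of atoms is fixed. That restriction can change the complexity entirely. Implicational intuitionistic logic is \cc{PSpace}-complete~\cite{Statman}, but has finitely many formulas up to equivalence over any finite set of atoms~\cite{Diego}, and Meyer~\cite{Meyer} showed that $\Rel$ has just six over one atom. On the other hand, linear logic remains hard with one literal~\cite{Kanovich}, and Urquhart showed that four atoms suffice for the undecidability of $\mathbf R$~\cite{U07,U16}. A second question left by~\cite{Schmitz} is the actual running time: hardness under polynomial reductions only yields a lower bound $2^{2^{n^\varepsilon}}$ for some $\varepsilon>0$.

We answer both questions. Call a logarithmic space reduction \emph{linear} if its output has linear length. We prove that provability of \emph{two-atom} formulas in $\Rel$ is complete for $\cc{DTime}(2^{2^{O(n)}})$ under linear reductions (Theorem~\ref{th-main}). Its time complexity is therefore $2^{2^{\Theta(n)}}$, with no complexity-theoretic assumption. We then determine how the complexity depends jointly on the number of atoms and on the order, that is, the depth of left nesting of implications (Table~\ref{tab} and Theorem~\ref{th-table}). The argument has three parts.
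\begin{itemize}
\item Section~\ref{sec-up} gives the upper bound $2^{2^{O(n)}}$. This part is essentially known. It combines the reduction of~\cite{Schmitz} with the thin vectors of K\"unnemann et al.~\cite{KMSSW}, whose application to branching systems was pointed out by Schmitz and Sch\"utze~\cite{SS}. We include a proof because we need a parametrised form.
\item Section~\ref{sec-low} gives the matching lower bound. The difficulty is that $n$ counters with separately written names take $\Omega(n\log n)$ symbols. We nest their names inside one another instead. This leaves only a stack-like access to the counters, and we show that a recursive form of Lipton's construction~\cite{Lipton} needs no more.
\item Section~\ref{sec-order} treats bounded order. The main case is that of two atoms and order four, where at most one counter at a time can be large without being pumpable.
\end{itemize}

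\begin{table}[ht]
\centering\small
\begin{tabular}{c|ccccc}
atoms $\backslash$ order & $\le1$ & $2$ & $3$ & $4$ & $\ge 5$\\\hline
$1$ & in \cc{P} & in \cc{P} & in \cc{P} & in \cc{P} & in \cc{P}\\
$2$ & in \cc{P} & in \cc{P} & \cc{NP} & \cc{ExpTime} & \cc{2-ExpTime}\\
fixed $k\ge3$ & in \cc{P} & in \cc{P} & \cc{NP} & \cc{2-ExpTime} & \cc{2-ExpTime}\\
unbounded & in \cc{P} & \cc{NP} & \cc{2-ExpTime} & \cc{2-ExpTime} & \cc{2-ExpTime}
\end{tabular}
\medskip
\caption{Provability in $\Rel$. Entries other than `in \cc{P}' denote completeness. The first row follows from~\cite{Meyer}, and the last three entries of the last row from~\cite{Schmitz}.}\label{tab}
\end{table}

\section{The Implicational Fragment $\Rel$}
\subsection{A Sequent Calculus}
Formulas are built from atoms by $\to$, which associates to the right. Antecedents of sequents are finite multisets, and the rules are
\[
\frac{}{A\vdash A}\qquad
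\frac{\Gamma,A,A\vdash B}{\Gamma,A\vdash B}\qquad
\frac{\Gamma\vdash A\quad\Delta,B\vdash C}{\Gamma,\Delta,A\to B\vdash C}\qquad
\frac{\Gamma,A\vdash B}{\Gamma\vdash A\to B}\;.
\]
Cut is admissible. We identify multisets with vectors, and write $e_i$ for unit vectors and $A^k$ for $k$ copies of $A$. If $B_1,\dots,B_m$ enumerates $\Delta$, then $\Delta\to A$ stands for $B_1\to\cdots\to B_m\to A$; the choice of enumeration does not affect provability.

Every formula has the form $\Delta\to a$, with an atom $a$ as its \emph{head} and the members of $\Delta$ as its \emph{arguments}. Its \emph{order} is $0$ if $\Delta$ is empty, and otherwise one more than the largest order of an argument. The \emph{size} $|A|$ is the number of atom occurrences in $A$. Over a fixed set of atoms, it is proportional to the length of $A$ in bits.

\subsection{Normal Proofs}
Grouping the rules of the focusing calculus of~\cite[Section~5.2]{Schmitz} gives the following statement, which corresponds to the existence of long normal forms.
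\begin{fact}\label{f-normal}
We have $\Gamma\vdash\Delta\to a$ if and only if $\Gamma,\Delta\vdash a$. The provable sequents are exactly those generated by the rule
\[
\frac{\Gamma_1\vdash G_1\quad\cdots\quad\Gamma_m\vdash G_m}{\Gamma\vdash\Delta\to a}\;,
\]
where $m\geq0$ and $\Gamma,\Delta$ results from $\Gamma_1,\dots,\Gamma_m,(G_1\to\cdots\to G_m\to a)$ by contractions.
\end{fact}

For a set $s$ of formulas, write $\Gamma\vdash_sA$ if $\Gamma,\Gamma'\vdash A$ for some multiset $\Gamma'$ of members of $s$. This relation is closed under the sequent rules, under cut, and under \emph{deletion} of members of $s$ from the antecedent. We write $s\cup\Delta$ for the union of $s$ with the support of $\Delta$. By contraction,
\begin{equation}\label{eq-abs}
\Gamma,\Delta\vdash_{s\cup\Delta}a\quad\text{implies}\quad\Gamma\vdash_s\Delta\to a\;.
\end{equation}

\subsection{Models}
To refute formulas we use a variant of Urquhart's operational semantics~\cite{U72}. Let $I$ be a finite set, and let $\dn$ denote downward closure in $\N^I$. A \emph{model} assigns a downward-closed set $\sem a\subseteq\N^I$ to each atom $a$. We put
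\[
\sem{A\to B}=\{v\in\N^I\mid v+\sem A\subseteq\sem B\}\;,
\]
which is again downward-closed.
\begin{lemma}\label{l-model}
If $A_1,\dots,A_m\vdash B$, then $\sem{A_1}+\cdots+\sem{A_m}\subseteq\sem B$ in every model, the empty sum being $\{0\}$.
\end{lemma}
\begin{proof}
By induction on the proof. The implication rules are sound by definition. Contraction is sound because $\sem A$ is empty or contains $0$, so that $\sem A\subseteq\sem A+\sem A$.
\end{proof}

\section{Branching VASS}
We use two kinds of branching systems, one for upper bounds and one for lower bounds. Both compute from the leaves of a tree towards its root.

\subsection{The System of a Formula}\label{sub-system}
Fix a formula $F$ of size $n$. It is a \emph{goal}; the arguments of goals are \emph{hypotheses}; and the arguments of hypotheses are goals. There are at most $n$ goals and at most $n$ hypotheses. Let $\Hyp$ be the set of hypotheses. A hypothesis is \emph{inner} if it is an argument of some goal other than $F$, and \emph{outer} otherwise. We write $d$ for the number of inner hypotheses. If $F$ has order $r$, then they have order at most $r-3$.

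A \emph{configuration} is a triple $(s,G,y)$ with $s\subseteq\Hyp$, $G$ a goal, and $y\in\N^\Hyp$. For a goal $G=\Delta\to a$ and a hypothesis $H=G_1\to\cdots\to G_m\to a$ in $s\cup\Delta$, we may \emph{apply} $H$:
\begin{equation}\label{eq-rule}
\frac{(s\cup\Delta,G_1,y_1)\quad\cdots\quad(s\cup\Delta,G_m,y_m)}{(s,G,y)}
\qquad\text{if }y=e_H+\sum_iy_i-\Delta\ge0\;.
\end{equation}
A \emph{witness} is a derivation of $(\emptyset,F,y)$ for some $y$. Its \emph{height} is the largest number of nodes on a branch. Note that outer coordinates are decreased only at the root. The next lemma is a condensed form of the reduction in~\cite[Section~4]{Schmitz}.

\begin{lemma}\label{l-witness}
The formula $F$ is provable if and only if it has a witness.
\end{lemma}
\begin{proof}
We show by induction that $y|_s\vdash_sG$ whenever $(s,G,y)$ is derivable. In~\eqref{eq-rule}, put $s'=s\cup\Delta$. The induction hypothesis and the left implication rule give $y|_{s'},\Delta\vdash_{s'}a$. We conclude by deletion and~\eqref{eq-abs}.

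Conversely, let $\Gamma\vdash G$, where $G$ is a goal and the members of $\Gamma$ lie in $s\subseteq\Hyp$. Then $(s,G,y)$ is derivable for some $y\ge\Gamma$, by induction on the derivation of Fact~\ref{f-normal}. Indeed, the formula $H$ used in its last rule and the members of the $\Gamma_i$ lie in $s\cup\Delta$, and $e_H+\sum_i\Gamma_i\ge\Gamma+\Delta$.
\end{proof}

\subsection{Nets}
A \emph{net} has a finite set $P$ of \emph{places}, a \emph{target} $g\in\N^P$, and finitely many \emph{rules} $u_1,\dots,u_m\Rightarrow w$. Here $m\ge0$, and the \emph{inputs} $u_i$ and the nonzero \emph{output} $w$ belong to $\N^P$. The set $\Der\subseteq\N^P$ of \emph{derivable markings} is the least set such that, for each rule and all $v_i\in\N^P$,
\[
v_1+u_1,\dots,v_m+u_m\in\Der\quad\text{implies}\quad w+v_1+\cdots+v_m\in\Der\;.
\]
The \emph{size} of a net is the total number of tokens in its rules and target. We always require that \emph{each input and the target have at least two tokens}.

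Places are either \emph{visible} or \emph{hidden}, subject to three conditions. Every output has at most one hidden token. Every hidden place $\eta$ occurs in the output of exactly one rule $\rho_\eta$. Finally, the hidden places can be ordered so that those in the inputs of $\rho_\eta$ precede $\eta$. We split outputs accordingly as $w=w^{\mathrm{vis}}+w^{\mathrm{hid}}$. Declaring all places visible is always allowed.

\section{Upper Bound}\label{sec-up}
We keep the notation of Section~\ref{sub-system}. As in~\cite{DJLL}, we shorten a witness one branch at a time.

\subsection{Short Branches}
Consider a sequence of vectors $y_1,\dots,y_L$ whose positions are coloured. An \emph{excision} picks positions $i<i'$ of the same colour, removes the positions $i+1,\dots,i'$, and adds $y_i-y_{i'}$ to all later vectors. Appendix~\ref{app} proves the following form of the bound of~\cite{Rackoff,KMSSW}.

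\begin{lemma}\label{l-thin}
Take a sequence in $\N^d$ with at most $M$ colours, in which no coordinate drops by more than $n\ge1$ in one step. Some series of excisions ends with a sequence in $\N^d$ of length at most $(2Mn)^{3^d}$.
\end{lemma}

\begin{proposition}\label{p-height}
If $F$ has a witness, then it has one of height at most $h=(8n^4)^{3^d}$.
\end{proposition}
\begin{proof}
Read a branch of a smallest witness from its leaf to the root. Give the root a colour of its own. Colour any other node $(s,G,y)$ by $s$, $G$, and the outer coordinates of $y$ truncated at $n$. Before the root, $s$ can only shrink and the outer coordinates can only grow. Hence at most $n(1+n+n^2)+1\le4n^3$ colours occur.

Apply Lemma~\ref{l-thin} to the inner coordinates. An excision amounts to replacing the subtree at a node by the subtree at a descendant of the same colour, and recomputing the vectors. This preserves the colours of the remaining nodes, so the outer coordinates of the root stay nonnegative. A branch longer than $h$ would thus yield a smaller witness.
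\end{proof}

\subsection{Capping}\label{sub-cap}
In the system \emph{capped at $K$}, the vector $y$ computed by~\eqref{eq-rule} is replaced by its coordinatewise minimum with $K$. A capped witness gives a witness, since removing the caps can only increase the vectors.

Conversely, a witness of height at most $h$ survives capping at $K=nh$. At a node of depth $j$ with vector $y$, the capped vector is at least $\min(y,nj)$, by induction from the leaves. Indeed, in each coordinate, either no child has lost anything, or some child still has at least $n(j+1)$, and at most $n$ is subtracted.

\begin{theorem}\label{th-up}
Provability of a formula of size $n\ge2$ with $d$ inner hypotheses can be decided in time $2^{O(3^dn^2\log n)}$, hence in time $2^{2^{O(n)}}$.
\end{theorem}
\begin{proof}
Let $K=nh$, with $h$ as in Proposition~\ref{p-height}. There are at most $n2^n(K+1)^n$ capped configurations, and a rule has at most $n$ premises. The derivable ones can therefore be computed by saturation in time $K^{O(n^2)}$.
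\end{proof}

\section{Lower Bound}\label{sec-low}
We first translate nets into two-atom formulas, in such a way that hidden places do not lengthen the names of the others. We then build hard nets with a constant number of visible places.

\subsection{From Nets to Formulas}\label{sub-enc}
Suppose that each visible place $i$ has been given a formula $\enc i$ as its \emph{name}. We extend $\enc\cdot$ to multisets memberwise. For a rule $\rho=(u_1,\dots,u_m\Rightarrow w)$ and a hidden place $\eta$, we define
\begin{align*}
\enc\rho&=(\enc{u_1}\to q)\to\cdots\to(\enc{u_m}\to q)\to\enc{w^{\mathrm{vis}}}\to q\;,&
\enc\eta&=\enc{\rho_\eta}\;.
\end{align*}
Thus a hidden place is named by the rule that produces it. The ordering of the hidden places makes this definition well founded.

Let $\Theta$ be the set of formulas $\enc\rho$ for the rules without hidden output. Let $X$ be the set of formulas $a$ and $a\to a\to b$, where $a$ and $b$ range over $q$ and the atoms of the names. Put
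\[
G=\enc g\to q\;,\qquad D=G\to(X\to q)\to q\;,\qquad F=\Theta\to D\to q\;.
\]
The purpose of $D$ is to absorb the members of $\Theta$ that a derivation does not need. It takes over the role of comprehensive reachability in~\cite{Schmitz}.

\begin{claim}[Completeness]\label{c-compl}
For any choice of names, if $g\in\Der$ then $F$ is provable.
\end{claim}
\begin{proof}
We first show that $\enc v\vdash_\Theta q$ for all $v\in\Der$. For a rule $\rho$ as above, the induction hypothesis gives $\enc{v_i}\vdash_\Theta\enc{u_i}\to q$, hence
\[
\enc\rho,\enc{v_1},\dots,\enc{v_m},\enc{w^{\mathrm{vis}}}\vdash_\Theta q\;.
\]
Either $\enc\rho$ lies in $\Theta$ and can be deleted, or it is the name of the hidden output. This completes the induction, and shows $\vdash_\Theta G$.

Next, consider formulas over the atoms of $X$. If $A\vdash_Xb$ for every member $A$ of a multiset $\Gamma$, then $\Gamma\vdash_Xb$, because $b$ and $b\to b\to b$ lie in $X$. It follows by induction that every $A=\Gamma\to a$ satisfies both $\vdash_XA$ and $A\vdash_Xb$ for all $b$. The first holds since $\Gamma\vdash_Xa$. The second holds since the members of $\Gamma$ are provable for $\vdash_X$, so that $A\vdash_Xa$, and since $a\vdash_Xb$.

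In particular $\Theta,X\vdash_Xq$, so $\Theta\vdash X\to q$ by~\eqref{eq-abs}. Together with $\vdash_\Theta G$ this gives $\Theta,D\vdash_\Theta q$, and $F$ is provable.
\end{proof}

\begin{claim}\label{c-refute}
If some model satisfies $\sem G=\emptyset$ and $0\in\sem A$ for all $A\in\Theta$, then $F$ is not provable.
\end{claim}
\begin{proof}
In such a model $\sem D=\N^I$. If $\Theta,D\vdash q$, then $\sem q=\N^I$ by Lemma~\ref{l-model}. This forces $\sem G=\N^I$, a contradiction.
\end{proof}

\subsection{Names in Two Atoms}
Number the visible places $1,\dots,k$, let $N=k+2$, and put
\begin{equation}\label{eq-names}
Z=p^N\to q\;,\qquad\enc i=p^i\to Z^{N-i}\to q\;.
\end{equation}

\begin{claim}[Soundness]\label{c-sound}
With these names, if $F$ is provable then $g\in\dn\Der$. The same holds if $Z$ is taken to be a third atom.
\end{claim}
\begin{proof}
Add two coordinates to $P$, with unit vectors $\pi$ and $\zeta$. Let $\sem p=\dn\pi$ and
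\[
\sem q=\dn\bigl(\Der\cup\{N\pi+\zeta\}\cup\{e_i+i\pi+(N-i)\zeta\mid1\le i\le k\}\bigr)\;.
\]
Among the listed generators, only $N\pi+\zeta$ lies above $N\pi$. Hence $\sem Z=\dn\zeta$; when $Z$ is an atom we take this as a definition. As $N-i\ge2$, the only generator above $i\pi+(N-i)\zeta$ is $e_i+i\pi+(N-i)\zeta$. Hence $\sem{\enc i}=\dn e_i$ for every visible place $i$.

We show $w^{\mathrm{hid}}\in\sem{\enc\rho}$ for every rule $\rho=(u_1,\dots,u_m\Rightarrow w)$, by induction on the size of $\enc\rho$. By the above and the induction hypothesis, $e_j\in\sem{\enc j}$ for all places $j$ in the inputs. Let $v_i\in\sem{\enc{u_i}\to q}$. Then $v_i+u_i\in\sem q$. Since $u_i$ has at least two tokens, some $v_i'\ge v_i$ satisfies $v_i'+u_i\in\Der$. For every $w'\le w^{\mathrm{vis}}$ we obtain
\[
w^{\mathrm{hid}}+\sum_iv_i+w'\;\le\; w+\sum_iv'_i\;\in\;\Der\;,
\]
as required.

Thus $0\in\sem A$ for all $A\in\Theta$. By the same reasoning, $v\in\sem G$ implies $v+g\in\dn\Der$. If $g\notin\dn\Der$, Claim~\ref{c-refute} therefore applies.
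\end{proof}

The names~\eqref{eq-names} have size $O(k^2)$. Suppose that each hidden place occurs only once in the inputs and target taken together. Then each rule is written out only once in $F$, so $|F|$ is $O(k^2)$ times the size of the net. It remains to prove the following.

\begin{proposition}\label{p-nets}
Let $L\subseteq\{0,1\}^*$ be in $\cc{DTime}(2^{2^{O(n)}})$. From a word $\xi$ one can compute in logarithmic space a net of size $O(|\xi|+1)$ such that
\begin{enumerate}
\item the number of visible places depends only on $L$, and each hidden place occurs once in the inputs and target taken together;
\item if $\xi\in L$ then $g\in\Der$, and if $\xi\notin L$ then $g\notin\dn\Der$.
\end{enumerate}
\end{proposition}

\subsection{Programs with Tracks}
A \emph{track} is a word over an alphabet of \emph{signals}, with a \emph{position} between any two consecutive letters. Positions hold tokens. To \emph{emit} a signal $\lambda$ is to choose an occurrence of $\lambda$ in a track and to move one token across it from left to right. Crossing the first letter creates a token, and crossing the last one destroys it. The emitter has no control over which occurrence is chosen.

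A \emph{program} has finitely many states, counters, tracks, and instructions. Its configurations consist of a state and a natural number for each counter and position. The \emph{reachable} configurations are generated by four kinds of instructions, which we list with their translation into net rules:
\begin{itemize}
\item \emph{start} in state $r$ with all values zero: $\;\Rightarrow2r$;
\item \emph{update} the counters by removing $u$ and adding $w$: $\;2r+u\Rightarrow2r'+w$;
\item \emph{join} two reachable configurations by adding their values: $\;2r_1,2r_2\Rightarrow2r$;
\item \emph{emit} $\lambda$: $\;2r\Rightarrow\iota+2\lambda$ and $\iota+\mathit{ack}\Rightarrow2r'$, where the place $\iota$ is specific to the instruction.
\end{itemize}
In addition, an occurrence of $\lambda$ between positions $\eta$ and $\eta'$ gives the rule
\begin{equation}\label{eq-track}
2\lambda+\eta\Rightarrow\mathit{ack}+\eta'\;,
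\end{equation}
where $\eta$ is omitted for the first letter of a track and $\eta'$ for the last. The positions are the hidden places. The target is $2r_f$ for a final state $r_f$.

Exactly one rule~\eqref{eq-track} is applied between the two rules of an emission, and no state is marked in the meantime. So the derivable markings that mark a state are precisely the reachable configurations. The conditions on hidden places and on inputs hold, and each position occurs in exactly one input.

We write programs with nondeterministic choice ($\mathbf{or}$) and nondeterministic iteration ($\kw{loop}$). We write $u\mapsto w$, $\pe$, and $\me$ for updates, and the name of a signal for its emission. An execution blocks when a value would become negative.

\subsection{Stacks of Counters}
Fix $n\ge1$. Two counters $\ell$ and $\bar\ell$ with sum $n$ record the current \emph{level} $\ell$. The \emph{scratch} counters $z,\bar z,\ell',\bar\ell',o,\bar o$ will be zero outside the macros of this subsection. Define
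\begin{align*}
\kw{rep}\{S\}&=z\pe n;\ \kw{loop}\{z\mapsto\bar z;\ S\};\ \bar z\me n\;,\\
\kw{sweep}\{S\}\{S'\}&=\kw{rep}\{(\ell\mapsto\ell';\ S)\OR(\bar\ell\mapsto\bar\ell';\ S')\};\ \kw{rep}\{\ell'\mapsto\ell\OR\bar\ell'\mapsto\bar\ell\}\;.
\end{align*}
The bodies $S,S'$ will not touch the counters of the enclosing macro. A complete execution of $\kw{rep}\{S\}$ then runs $S$ exactly $n$ times. One of $\kw{sweep}\{S\}\{S'\}$ runs $S$ exactly $\ell$ times and $S'$ exactly $n-\ell$ times. Both restore their own counters.

A \emph{stack} $t$ is a track $\kw{new}_t\,(\kw{shift}_t)^n\,\kw{del}_t$ with three signals of its own. Its positions are $t[n],\dots,t[0]$ from left to right. For each stack we include the separate piece of code
\[
\kw{start};\ \kw{new}_t;\ \kw{rep}\{(\kw{shift}_t;\ \bar o\pe1)\OR o\pe1\}\;,
\]
ending in a state $r_t$. There is one reachable configuration in $r_t$ for each $0\le j\le n$. It has one token on $t[j]$, has $o=j$ and $\bar o=n-j$, and is zero elsewhere. Define
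\begin{align*}
\kw{inc}(t)&=\text{join with }r_t;\ \kw{sweep}\{o\me1\}\{\bar o\me1\}\;,\\
\kw{dec}(t)&=\kw{sweep}\{\kw{shift}_t\}\{\kw{skip}\};\ \kw{del}_t\;.
\end{align*}

\begin{claim}\label{c-stack}
The macro $\kw{inc}(t)$ adds one token to $t[\ell]$. If $t[j]$ is empty for all $j<\ell$, then $\kw{dec}(t)$ removes one token from $t[\ell]$, and can be completed exactly when there is one. Neither macro has any other effect.
\end{claim}
\begin{proof}
The sweep in $\kw{inc}(t)$ can be completed exactly when $j\ge\ell$ and $n-j\ge n-\ell$, that is, when $j=\ell$. The token destroyed by $\kw{dec}(t)$ comes from some $t[j]$ with $j\ge\ell$, and only $\ell$ shifts are emitted. Hence $j=\ell$, and all the shifts were applied to this token.
\end{proof}

\subsection{Counting}
Let $b_\ell=2^{2^\ell}$. As in Lipton's construction~\cite{Lipton,E98}, we count to $b_\ell=b_{\ell-1}^2$ with two nested loops. Here all levels share the same code, and we must meet the emptiness condition of Claim~\ref{c-stack} at every decrement.

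We use four \emph{counting stacks} $x^\varepsilon,\bar x^\varepsilon,y^\varepsilon,\bar y^\varepsilon$ of each \emph{parity} $\varepsilon\in\{0,1\}$. For each counting stack $t$ there are two procedures $\kw{Big}(t,+)$ and $\kw{Big}(t,-)$. For $x$ among $x^\varepsilon,y^\varepsilon$, abbreviate
\[
\kw{for}\ x\,\{S\}=\kw{Big}(x,+);\ \kw{loop}\{\kw{dec}(x);\ \kw{inc}(\bar x);\ S\};\ \kw{Big}(\bar x,-)\;.
\]
Let $t$ have parity $\varepsilon$, and let $\mathit{op}$ be $\kw{inc}(t)$ or $\kw{dec}(t)$ according to the sign. The body of $\kw{Big}(t,\pm)$ is
\begin{align*}
&(\bar\ell\me n;\ \bar\ell\pe n;\ \mathit{op};\ \mathit{op})\\
\OR&(\ell\mapsto\bar\ell;\ \kw{for}\ x^{1-\varepsilon}\,\{\kw{for}\ y^{1-\varepsilon}\,\{\bar\ell\mapsto\ell;\ \mathit{op};\ \ell\mapsto\bar\ell\}\};\ \bar\ell\mapsto\ell)\;.
\end{align*}
The sixteen procedures are mutually recursive, and each is written once. Each call site $\sigma$ has its own \emph{return stack}, also denoted by $\sigma$. A call executes $\kw{inc}(\sigma)$ and jumps to the body. At the end of the body, the procedure chooses one of its call sites $\sigma'$, executes $\kw{dec}(\sigma')$, and resumes after that site.

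Call a configuration \emph{$\varepsilon$-ready} if $\ell+\bar\ell=n$, the scratch counters are zero, all stacks are empty at positions $j<\ell$, and only counting stacks of parity $\varepsilon$ may have tokens at position $\ell$.

\begin{claim}\label{c-big}
Let $t$ have parity $\varepsilon$. A call of $\kw{Big}(t,\pm)$ from an $\varepsilon$-ready configuration can return only to its own site, with $t[\ell]$ changed by $\pm b_\ell$ and all other values restored. It can do so exactly when the new value is nonnegative.
\end{claim}
\begin{proof}
We use induction on the level $j$ at which the call is made. The call puts a token on $\sigma[j]$. If $j=0$, only the first alternative is possible. It changes $t[0]$ by $\pm2=\pm b_0$, by Claim~\ref{c-stack}.

If $j>0$, only the second alternative is possible. After its first update the level is $j-1$, and all stacks are empty at positions up to $j-1$. We follow the execution of the two loops, keeping the invariant that the configuration is $(1-\varepsilon)$-ready at level $j-1$ between their statements. The nested calls behave as claimed by the induction hypothesis. The decrements of the loop stacks satisfy the condition of Claim~\ref{c-stack}. So does $\mathit{op}$, which runs at level $j$: the stack $t$ has parity $\varepsilon$ and is therefore empty at $j-1$ as well as below. All these statements preserve the invariant.

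In each $\kw{for}\ x$, the first call thus puts $b_{j-1}$ tokens on $x[j-1]$. Each iteration transfers one of them to $\bar x[j-1]$. The last call can return exactly when all have been transferred, and it leaves both positions empty. Hence $\mathit{op}$ is run exactly $b_{j-1}^2=b_j$ times.

In both cases, the body ends at level $j$ with all stacks empty below $j$. The only return stack with a token at $j$ is $\sigma$. By Claim~\ref{c-stack}, $\kw{dec}(\sigma')$ succeeds exactly for $\sigma'=\sigma$, and removes that token.
\end{proof}

Let $\kw{times}\{S\}$ stand for $\kw{for}\ x^0\,\{S\}$, where $S$ is a choice between updates of counters not used so far. When started at level $n$ with empty stacks, it runs $S$ exactly $b_n$ times and leaves the stacks empty.

\subsection{From Alternating Machines to Programs}
An \emph{alternating counter machine} has a nondeterministic finite control, with increments, decrements, zero tests, and \emph{forks}. A fork from $r$ to $r_1$ and $r_2$ continues in both states with the same counter values. A computation tree is accepting if all its leaves are in a state $r_{\mathrm{acc}}$ with all counters zero. We run such trees from the leaves to the root, and compare counters after a join as in~\cite{DJLL}.

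\begin{proof}[Proof of Proposition~\ref{p-nets}]
The language $L$ is accepted in alternating space $2^{O(|\xi|)}$~\cite{CKS}. Let $\nu(\xi)$ be the number with binary expansion $1\xi$. Storing half-tapes as numbers~\cite{FMR} gives a fixed alternating counter machine and an integer $\kappa\ge1$ with the following property. For $n=\kappa(|\xi|+1)$, we have $\xi\in L$ if and only if $(r_{\mathrm{in}},\nu(\xi),0,\dots,0)$ has an accepting tree with all values at most $b_n$. We add two spare counters that the machine never touches.

Each machine counter $c$ gives program counters $c,\bar c,c',\bar c',c'',\bar c''$. A machine configuration is \emph{represented} by the program configuration with the same state and values $c$, with $\bar c=b_n-c$ and $\ell=n$, and with everything else zero. On representations we can increment by $\bar c\mapsto c$, decrement by $c\mapsto\bar c$, and test for zero by $\kw{times}\{\bar c\me1\};\kw{times}\{\bar c\pe1\}$. The main program contains the following pieces of code, with fresh intermediate states.
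\begin{itemize}
\item Start, execute $\ell\pe n$, execute $\kw{times}\{\bar c\pe1\}$ for each $c$, and go to $r_{\mathrm{acc}}$.
\item For an increment, decrement, or zero test from $r$ to $r'$: go from $r'$ to $r$ by a decrement, increment, or zero test, respectively.
\item For a fork from $r$ to $r_1$ and $r_2$: from $r_1$, execute $\kw{times}\{c\mapsto c'\OR\bar c\mapsto\bar c'\}$ for each $c$. From $r_2$, do the same with double primes. Join the two results and execute $\ell\me n$. Then execute
\[
\kw{times}\{c'+c''\mapsto c\OR\bar c'+\bar c''\mapsto\bar c\}
\]
for each $c$, and go to $r$.
\end{itemize}
The displayed macro can be completed exactly when $\min(c',c'')+\min(b_n-c',b_n-c'')\ge b_n$, that is, when $c'=c''$. It then empties the primed counters. By induction on derivations in one direction and on accepting trees in the other, the reachable configurations in machine states are exactly the representations of the configurations that have an accepting tree bounded by $b_n$.

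It remains to check the input. We add the track $\kw{open}\,\xi\,\kw{close}$. From $r_{\mathrm{in}}$, the program emits $\kw{open}$ and sets the first spare counter to $1$. It then loops over the following steps: double the first spare counter, using the second one and zero tests; then either emit $0$, or emit $1$ and increment the first spare counter. After the loop it emits $\kw{close}$. Only one token ever enters this track, so the emitted bits must spell $\xi$, and the first spare counter now holds $\nu(\xi)\le b_n$.

Next, the program decrements this counter and the first machine counter together, any number of times. It executes $\kw{times}\{\bar c\me1\}$ for each $c$, which requires $c=0$. Finally it executes $\ell\me n$ and goes to $r_f$. Thus $r_f$ is reachable if and only if $\xi\in L$, and it is then reached with all values zero.

The numbers of states, counters, signals, tracks, and instructions depend only on $L$. The updates have size $O(n)$ and the tracks have length $O(n)$. The net of this program is as required.
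\end{proof}

\begin{theorem}\label{th-main}
Provability of two-atom formulas in $\Rel$ is complete for $\cc{DTime}(2^{2^{O(n)}})$ under linear reductions. In particular it is \cc{2-ExpTime}-complete, and there is an $\varepsilon>0$ such that it cannot be decided in deterministic time $O(2^{2^{\varepsilon n}})$.
\end{theorem}
\begin{proof}
Membership is Theorem~\ref{th-up}. For hardness, translate the net of Proposition~\ref{p-nets} with the names~\eqref{eq-names}. The formula $F$ has size $O(|\xi|+1)$. By Claims~\ref{c-compl} and~\ref{c-sound}, it is provable if and only if $\xi\in L$. Each letter of a track wraps the formula of the previous letter between two fixed strings, so $F$ can be printed in logarithmic space.

Hardness for \cc{2-ExpTime} follows by padding. For the last assertion, apply the reduction to a language in $\cc{DTime}(2^{2^{2n}})\setminus\cc{DTime}(2^{2^n})$, which exists by the time hierarchy theorem.
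\end{proof}

\section{Bounded Order}\label{sec-order}
The formulas of Theorem~\ref{th-main} have unbounded order, and this cannot be avoided. Fix the number of atoms and the order $r$. Hypotheses at the same nesting depth occupy disjoint parts of $F$, so the hypotheses have total size at most $rn$. For a small enough $\delta>0$, at most $\sqrt n$ formulas have size below $\delta\log n$. Hence $d=O(n/\log n)$, and Theorem~\ref{th-up} gives time $2^{2^{O(n/\log n)}}$. Under polynomial reductions, however, a small order is enough.

\begin{proposition}\label{p-hard}
Provability is \cc{2-ExpTime}-hard for two atoms and order $5$, and for three atoms and order $4$.
\end{proposition}
\begin{proof}
Declare all places visible in Proposition~\ref{p-nets}. Then $F$ has polynomial size, and its order exceeds that of the names by $3$. The names~\eqref{eq-names} have order $2$, or order $1$ when $Z$ is an atom.
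\end{proof}

\subsection{Two Atoms and Order Four: Upper Bound}
\begin{proposition}\label{p-exp}
For two atoms and order $4$, provability is in \cc{ExpTime}.
\end{proposition}
We return to the notation of Section~\ref{sub-system}. The inner hypotheses are now formulas of order at most $1$ in $p$ and $q$. Call such a formula \emph{recursive} if its head is one of its arguments. The others are $p$, $q$, and $U_j=p^j\to q$ and $V_j=q^j\to p$ for $j\ge1$. Let $\prec_q$ be a linear order that begins with $q$ and the recursive formulas, and continues with
\[
U_1\prec_qU_2\prec_q\cdots\prec_qp\prec_qV_1\prec_qV_2\prec_q\cdots\;.
\]
Define $\prec_p$ by exchanging the two atoms. Put $T=n+2$.

\begin{claim}\label{c-dup}
Let $\Gamma\vdash_sa$, where the members of $\Gamma$ lie in $s$. If two inner hypotheses $H\prec_aH'$ each occur at least $T$ times in $\Gamma$, then $H,H\vdash_sH$.
\end{claim}
\begin{proof}
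Assume $a=q$. By deletion, $\Gamma'\vdash_sq$ for every $\Gamma'\le\Gamma$. This settles the case $H=q$. If $H=\Delta\to b$ is recursive, cut the sequent $H,\Delta\vdash b$ against itself on $b$, and contract to obtain $H,H,\Delta\vdash b$.

For the other cases we note three consequences of contraction. If $V_k\in s$, then $q\vdash_sp$, and $q\vdash_sV_j$ for all $j<k$. If $U_k\in s$, then $p\vdash_sU_j$ for all $j<k$.

If $H$ is $p$ or some $V_j$, then $H'$ is a later $V_k$. So $q\vdash_sH$, and we cut with $H,H\vdash_sq$. If $H=U_j$, we must show $U_j,U_j,p^j\vdash_sq$.
\begin{itemize}
\item If $H'=p$, this antecedent is contained in $\Gamma$.
\item If $H'=U_k$, cut $j$ copies of $p\vdash_sU_j$ against $U_j^{j+2}\vdash_sq$.
\item If $H'=V_k$, chain $U_j,p^j\vdash q$, then $q\vdash_sp$, then $U_j,p\vdash q$ by cuts.\qedhere
\end{itemize}
\end{proof}

We exploit this with $\omega$-entries in the manner of Karp and Miller~\cite{KM}. Allow vectors over $\N\cup\{\omega\}$, where $\omega$ absorbs additions and subtractions. Call a coordinate \emph{large} if its value is at least $T$. In the \emph{accelerated} system, the vector computed by~\eqref{eq-rule} at $(s,\Delta\to a)$ is modified by setting to $\omega$
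\begin{enumerate}
\item the coordinates outside $s$ and the large outer coordinates, and
\item the large inner coordinates in $s$, except the $\prec_a$-greatest of them.
\end{enumerate}
This operation is monotone and never decreases a vector. It leaves \emph{at most one coordinate that is large and finite}.

\begin{claim}\label{c-acc}
The formula $F$ is provable if and only if it has an accelerated witness.
\end{claim}
\begin{proof}
By monotonicity, a witness gives an accelerated one. Conversely, for a configuration $(s,G,y)$ and an integer $K\ge T$, let $y^K$ be $y|_s$ with inner coordinates truncated at $K$ and outer ones at $T$. We show by induction on accelerated derivations that $y^K\vdash_sG$ for all $K\ge T$.

Let $z$ be the vector computed by~\eqref{eq-rule} before acceleration, and let $s'=s\cup\Delta$. The induction hypothesis gives $e_H+\sum_iy_i^{K+n}\vdash_{s'}a$. This antecedent contains $z^K+\Delta$. For inner coordinates this is because the entries of $\Delta$ are at most $n$. For outer coordinates, $\Delta$ vanishes except at the root, where $z^K=0$. Hence $z^K,\Delta\vdash_{s'}a$ by deletion.

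Step (1) does not change $z^K$. Every hypothesis $H''$ raised in step (2) satisfies $H'',H''\vdash_{s'}H''$ by Claim~\ref{c-dup}, so cuts bring its multiplicity up to $K$. Thus $y^K,\Delta\vdash_{s'}a$, and we conclude by~\eqref{eq-abs}.
\end{proof}

The accelerated system behaves much like a one-dimensional BVASS~\cite{GHLT} with exponentially many states. Define the \emph{shape} of a configuration by replacing its large finite value, if any, by $T$. There are at most $C=n2^n(T+2)^n$ shapes.

\begin{claim}\label{c-short}
A smallest accelerated witness has height at most $C(nC+1)$.
\end{claim}
\begin{proof}
Let $y_1,y_2,\dots$ be the vectors on a branch, from its leaf to the root. Two vectors of the same shape differ in at most one coordinate, so they are comparable. If positions $i<i'$ have the same shape, then $y_i<y_{i'}$. Otherwise we could replace the subtree at $i'$ by the one at $i$, by monotonicity.

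It follows that, for all $i\le j$, coordinatewise
\begin{equation}\label{eq-drop}
y_j\ge y_i-n(C-1)\;.
\end{equation}
To see this, jump from $i$ to the last position up to $j$ with the same shape, which loses nothing. Then take one step, which loses at most $n$, and repeat. At most $C-1$ steps are taken.

Suppose that a shape occurs at least $nC+2$ times. Let $i<i'$ be its last two occurrences, and write $y_{i'}=y_i+\delta e_H$. Then $y_i(H)\ge T+nC$. Replace the subtree at $i'$ by the one at $i$. We show by induction that the new vector at each $j\ge i'$ is $y_j-\delta e_H$. By~\eqref{eq-drop}, its $H$-coordinate is at least $y_i(H)-n(C-1)\ge T+n$. This coordinate is therefore still large after the next application of~\eqref{eq-rule}. So that application is legal, and the same coordinates are accelerated as before. We obtain a smaller witness, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p-exp}]
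Let $h=C(nC+1)$, and cap the accelerated system at $K=T+nh$, including its $\omega$-entries. A capped witness gives an accelerated one by monotonicity. Conversely, take an accelerated witness of height at most $h$. The induction of Section~\ref{sub-cap} shows that the capped vector $y'$ at depth $j$ satisfies $\min(y,T+nj)\le y'\le y$. Indeed, these inequalities hold before acceleration, so both vectors have the same large coordinates and are accelerated alike. By Claims~\ref{c-acc} and~\ref{c-short}, saturation thus decides provability, in time $K^{O(n^2)}=2^{n^{O(1)}}$.
\end{proof}

\subsection{Two Atoms and Order Four: Lower Bound}
\begin{proposition}\label{p-exphard}
For two atoms and order $4$, provability is \cc{ExpTime}-hard.
\end{proposition}
\begin{proof}
We start from an alternating Turing machine with a polynomial number $l$ of cells~\cite{CKS}. We may assume that it has a single final accepting configuration, and that its universal steps are binary forks that change only the state. Represent a configuration by $k=2l+2$ tokens: a control token for the state and head position, one token for the contents of each cell, and $l+1$ padding tokens.

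A net with only visible places runs the machine backwards. A rule without inputs produces the final configuration, and unary rules undo ordinary steps. To undo a fork, the control of one child first visits each cell and replaces its token by a primed copy. A binary rule then consumes both control tokens, with equal head positions, and all the padding of both children. It produces one control token and one padding token. Lastly the control visits each cell, and replaces a token and its primed copy by that token and a padding token.

Let $g$ represent the initial configuration. Then $g\in\Der$ if and only if the machine accepts. Counting tokens, every rule satisfies $|w|-\sum_i|u_i|=(1-m)k$.

Number the places $1,\dots,f$. In the rules and target, replace each token on $i$ by one on $i$ and one on a new place $2f+1-i$. Give place $j$ the \emph{weight} $j$, and put $W=(2f+1)k$. Now every input has at least two tokens, and every rule satisfies
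\begin{equation}\label{eq-weight}
\mathrm{wt}(w)-\sum_i\mathrm{wt}(u_i)=(1-m)W\;.
\end{equation}
The target and all derivable markings have weight $W$.

Build $F$ as in Section~\ref{sub-enc}, with the names $\enc j=p^{M-j}\to q$, where $M=W+2f+1$. It has order $4$, and it is provable if $g\in\Der$, by Claim~\ref{c-compl}.

For the converse, add a coordinate with unit vector $\pi$. For $v\in\N^P$, say that $v+c\pi$ has weight $\mathrm{wt}(v)$ and \emph{total weight} $\mathrm{wt}(v)+c$. Let $J$ be the set of vectors of weight less than $W$ and total weight at most $W$. Then $\Der\cup J$ is downward-closed. Put
\[
\sem p=\dn\pi\;,\qquad\sem q=\Der\cup J\cup\dn\{e_j+(M-j)\pi\mid1\le j\le2f\}\;.
\]
As $M-j>W$, we have $\sem{\enc j}=\dn\{e_i+(j-i)\pi\mid i\le j\}$. These vectors have total weight at most $j$, and $e_j$ is the only one of weight $j$.

Consider a rule. Let $v_i\in\sem{\enc{u_i}\to q}$, and let $w'$ be a sum of one element of $\sem{\enc j}$ for each token $j$ of $w$. Since $u_i$ has at least two tokens, $v_i+u_i\in\Der\cup J$. By~\eqref{eq-weight}, $w'+\sum_iv_i$ has total weight at most $W$. If its weight is less than $W$, it lies in $J$. Otherwise $w'=w$ and every $v_i+u_i$ has weight $W$, so it lies in $\Der$. Thus $0\in\sem A$ for all $A\in\Theta$.

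Finally, $v\in\sem G$ implies $v+g\in\Der\cup J$, which forces $v=0$ and $g\in\Der$. If $g\notin\Der$, then $F$ is unprovable by Claim~\ref{c-refute}.
\end{proof}

\subsection{Lower Orders}
\begin{proposition}\label{p-np}
Provability is \cc{NP}-complete for order $2$, and for order $3$ with any fixed number $k\ge2$ of atoms.
\end{proposition}
\begin{proof}
\emph{Membership.} We have $d=0$ in the first case and $d\le k$ in the second. The height $h$ of Proposition~\ref{p-height} and the cap $nh$ are therefore polynomial. Below the root, $s$ contains all outer hypotheses, so it takes at most $2^d$ values. With the outer coordinates ignored, there are thus polynomially many capped configurations below the root. The derivable ones can be computed in polynomial time, forming the sums in~\eqref{eq-rule} one summand at a time.

Take a capped witness of height at most $h$. For each outer hypothesis $H$, mark as many nodes applying $H$ as there are copies of $H$ among the arguments of $F$. The root, the marked nodes, and their ancestors form a tree of at most $(n+1)h$ nodes. We guess this tree, together with a derivable configuration for each omitted child, whose outer coordinates we take to be $0$. The marks ensure that the root stays nonnegative. Conversely, any correct guess extends to a witness by monotonicity.

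\emph{Hardness for order $2$.} Take a CNF formula, whose clauses are sets of literals. Use its variables $x_1,\dots,x_m$, its clauses, and a symbol $a$ as atoms. Let $F$ have head $a$ and the following arguments:
\begin{itemize}
\item $x_1^3\to\cdots\to x_m^3\to a$;
\item $C_\lambda\to x_i$ for each literal $\lambda$ over $x_i$, where $C_\lambda$ is the set of clauses containing~$\lambda$;
\item $|c|+1$ copies of each clause $c$, where $|c|$ is its number of literals.
\end{itemize}
A witness has three nodes with goal $x_i$, and must use both literals over $x_i$. Using one of them twice amounts to choosing a truth value. The number of leaves with goal $c$ is $|c|$ plus the number of chosen literals in $c$. So there is a witness if and only if the CNF formula is satisfiable.

\emph{Hardness for order $3$.} We reduce from bin packing in unary~\cite{GJ}, with items $a_1,\dots,a_l$ and $m\ge1$ bins of capacity $b$. Let $U=mb+1$. Let $F$ have head $q$ and the arguments
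\[
E=p^{U+b}\to q\;,\qquad S=(p^U\to q)^m\to q\;,\qquad I_i=(p^{U+a_i}\to q)\to p^U\to q
\]
for $1\le i\le l$. Nodes with goal $p$ have vector $e_p$. Define the \emph{value} of any other node as its $p$-coordinate before $\Delta$ is subtracted. Except at the root, this value must be at least $U$.

Applying $E$ gives the value $U+b$. Applying $I_i$ to a child of value $x$ requires $x\ge U+a_i$ and gives $x-a_i$. A lowest application of $S$ thus has value at most $mb<U$, and must be the root. Since $S$ has to be used, a witness consists of $S$ above $m$ chains of items, each of total size at most $b$, in which the items occur with at least their multiplicities. Such a tree exists if and only if there is a packing.
\end{proof}

\begin{theorem}\label{th-table}
For every bound on the number of atoms and on the order, provability in $\Rel$ has the complexity given in Table~\ref{tab}.
\end{theorem}
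\begin{proof}
The completeness results follow from Theorem~\ref{th-up}, from Propositions~\ref{p-hard}, \ref{p-exp}, \ref{p-exphard}, and~\ref{p-np}, and from the hardness proof of~\cite[Section~5.3]{Schmitz}, whose formulas have order $3$.

With one atom, provable equivalence is a congruence with six classes~\cite{Meyer}, so formulas can be evaluated in a fixed table. The provable formulas of order at most $1$ are those of the form $a\to a$.

There remains order $2$ with a fixed number $k$ of atoms. Read each hypothesis $b_1\to\cdots\to b_m\to a$ as a context-free production rewriting $a$ into $b_1\cdots b_m$. A witness is a complete derivation tree from the head of $F$ that uses each production at least as often as it occurs among the arguments of $F$.

By~\cite{E97}, a vector counts the productions of a complete derivation tree if and only if two conditions hold. First, each nonterminal is rewritten as often as it is produced, the start symbol being produced once at the outset. Second, each rewritten nonterminal is accessible from the start symbol through the productions used. All productions must be used here, so the second condition does not depend on the vector. The first is a system of $k$ linear equations with unary coefficients, in integer unknowns with given lower bounds. For fixed $k$, it can be solved in polynomial time~\cite{Papa}.
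\end{proof}

\section{Concluding Remarks}
The lower bound of Theorem~\ref{th-main} applies to every conservative extension of $\Rel$. This includes the logics $\mathbf R^{\mathbf t}_\to$, $\mathbf{IMLLC}$, and $\mathbf{IMELLC}$ of~\cite[Section~6]{Schmitz}, which are therefore \cc{2-ExpTime}-complete with two atoms as well. We leave two questions open.
\begin{itemize}
\item Meyer's finiteness theorem concerns pure implication. Does one atom suffice for \cc{2-ExpTime}-hardness once fusion is available?
\item With a fixed number of atoms and a fixed order, the running time drops to $2^{2^{O(n/\log n)}}$. What is the exact growth of the inner exponent in the fragments of Proposition~\ref{p-hard}?
\end{itemize}

\appendix
\section{Thin Vectors}\label{app}
We prove Lemma~\ref{l-thin} by the argument of~\cite{KMSSW}, checking that it needs only excisions.

\begin{proof}[Proof of Lemma~\ref{l-thin}]
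Put $c=2Mn$ and $L_i=c^{3^i}$. We use induction on $d$. For $d=0$, excise until the colours are distinct.

For $d>0$, call a vector \emph{thin} if, for each $1\le i\le d$, its $i$-th smallest coordinate is less than $nL_{i-1}$. There are at most $d!\,n^dL_0\cdots L_{d-1}$ thin vectors. In the longest prefix consisting of thin vectors, excise between positions with equal colours and equal vectors for as long as possible. This does not alter the later vectors.

If a suffix remains, then its first vector is not thin. For some $i$, all but its $i-1$ smallest coordinates are at least $nL_{i-1}$. Apply the induction hypothesis to the projection of the suffix on those $i-1$ coordinates. The resulting suffix has length at most $L_{i-1}$, so the other coordinates also stay nonnegative.

Using $d!\le c^{d(d-1)/2}$, the total length is at most
\[
M\,d!\,n^dL_0\cdots L_{d-1}+L_{d-1}\le d!\,c^{\,d+(3^d-1)/2}\le c^{\,d(d+1)/2+(3^d-1)/2}\le L_d\;.\qedhere
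\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} A.~R. Anderson and N.~D. Belnap. \emph{Entailment: The Logic of Relevance and Necessity}, vol.~I. Princeton University Press, 1975.
\bibitem{CKS} A.~K. Chandra, D.~C. Kozen, and L.~J. Stockmeyer. Alternation. \emph{J. ACM}, 28(1):114--133, 1981.
\bibitem{DJLL} S.~Demri, M.~Jurdzi\'nski, O.~Lachish, and R.~Lazi\'c. The covering and boundedness problems for branching vector addition systems. \emph{J. Comput. Syst. Sci.}, 79(1):23--38, 2013.
\bibitem{Diego} A.~Diego. \emph{Sur les alg\`ebres de Hilbert}. Gauthier-Villars, 1966.
\bibitem{E97} J.~Esparza. Petri nets, commutative context-free grammars, and basic parallel processes. \emph{Fund. Inform.}, 31(1):13--25, 1997.
\bibitem{E98} J.~Esparza. Decidability and complexity of Petri net problems---an introduction. In \emph{Lectures on Petri Nets I}, LNCS 1491, pages 374--428. Springer, 1998.
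\bibitem{FMR} P.~C. Fischer, A.~R. Meyer, and A.~L. Rosenberg. Counter machines and counter languages. \emph{Math. Systems Theory}, 2(3):265--283, 1968.
\bibitem{GJ} M.~R. Garey and D.~S. Johnson. \emph{Computers and Intractability}. Freeman, 1979.
\bibitem{GHLT} S.~G\"oller, C.~Haase, R.~Lazi\'c, and P.~Totzke. A polynomial-time algorithm for reachability in branching VASS in dimension one. In \emph{ICALP 2016}. arXiv:1602.05547.
\bibitem{Kanovich} M.~Kanovich. Simulating linear logic in 1-only linear logic. arXiv:1709.02935.
\bibitem{KM} R.~M. Karp and R.~E. Miller. Parallel program schemata. \emph{J. Comput. Syst. Sci.}, 3(2):147--195, 1969.
\bibitem{Kripke} S.~A. Kripke. The problem of entailment (abstract). \emph{J. Symb. Log.}, 24(4):324, 1959.
\bibitem{KMSSW} M.~K\"unnemann, F.~Mazowiecki, L.~Sch\"utze, H.~Sinclair-Banks, and K.~W\c{e}grzycki. Coverability in VASS revisited: improving Rackoff's bound to obtain conditional optimality. In \emph{ICALP 2023}. arXiv:2305.01581.
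\bibitem{Lipton} R.~J. Lipton. The reachability problem requires exponential space. Technical Report~62, Yale University, 1976.
\bibitem{Meyer} R.~K. Meyer. $R_I$---the bounds of finitude. \emph{Z. Math. Logik Grundlagen Math.}, 16:385--387, 1970.
\bibitem{Papa} C.~H. Papadimitriou. On the complexity of integer programming. \emph{J. ACM}, 28(4):765--768, 1981.
\bibitem{Rackoff} C.~Rackoff. The covering and boundedness problems for vector addition systems. \emph{Theor. Comput. Sci.}, 6(2):223--231, 1978.
\bibitem{Schmitz} S.~Schmitz. Implicational relevance logic is 2-ExpTime-complete. \emph{J. Symb. Log.}, 81(2):641--661, 2016. Section numbers refer to arXiv:1402.0705.
\bibitem{SS} S.~Schmitz and L.~Sch\"utze. On the length of strongly monotone descending chains over $\N^d$. In \emph{ICALP 2024}. arXiv:2310.02847.
\bibitem{Statman} R.~Statman. Intuitionistic propositional logic is polynomial-space complete. \emph{Theor. Comput. Sci.}, 9(1):67--72, 1979.
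\bibitem{U72} A.~Urquhart. Semantics for relevant logics. \emph{J. Symb. Log.}, 37(1):159--169, 1972.
\bibitem{U90} A.~Urquhart. The complexity of decision procedures in relevance logic. In \emph{Truth or Consequences}, pages 61--76. Kluwer, 1990.
\bibitem{U07} A.~Urquhart. Four variables suffice. \emph{Australas. J. Log.}, 5:66--73, 2007.
\bibitem{U16} A.~Urquhart. Relevance logic: problems open and closed. \emph{Australas. J. Log.}, 13(1), 2016.
\end{thebibliography}
\end{document}
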